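\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\bfo}{\mathrm{bf}_0}
\newcommand{\rbo}{\mathrm{rb}_0}
\newcommand{\lbo}{\mathrm{lb}_0}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\bfc}{\mathrm{bf}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\MM}{M^2_{k,\sca}}
\newcommand{\Om}{\tilde\Omega_b^{1/2}}

\begin{document}
\title[Resolvent and Riesz transform with zero modes]{Resolvent and Riesz
transform in the presence of zero modes: a finite rank reduction}
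\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\Delta_g+V$ be a Schr\"odinger operator with nontrivial $L^2$ kernel
on an asymptotically conic manifold of dimension $n\geq3$. Guillarmou and
Hassell showed, under a condition that is automatic for $n\geq 6$, that the
kernel of $(P+k^2)^{-1}$ is polyhomogeneous down to $k=0$ on a blown-up space,
and they determined the exponents $p$ for which the Riesz transform of $P$ is
bounded on $L^p$.

We give short proofs of both theorems. They rest on an exact formula which
expresses the resolvent of $P$ through that of a finite rank perturbation
without zero modes. The Riesz transform theorem, including its sharpness, then
follows from $L^p$--$L^q$ operator bounds, with no parametrix and no kernel
asymptotics. The resolvent theorem is reduced to the known case of trivial
kernel. The additional decay of the metric and the potential assumed in the
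original proofs is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold with boundary, of dimension $n\geq3$,
and let $x$ be a boundary defining function. We equip the interior $M^\circ$
with an asymptotically conic metric, so that near $\pl M$
\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}
\]
for a smooth family $h(x)$ of metrics on $\pl M$. Write $r=1/x$, and $\Delta$
for the positive Laplacian of $g$. We consider $P=\Delta+V$, where $V$ is real
and
\begin{equation}\label{V}
V\in x^3C^\infty(M).
\end{equation}
The spectrum of $P$ consists of $[0,\infty)$ and finitely many negative
eigenvalues, so $R(k)=(P+k^2)^{-1}$ exists for small $k>0$. The elements of
$\mc N=\ker_{L^2}P$ are called zero modes. A zero-resonance is a solution of
$Pu=0$ which tends to zero at infinity and is not in $L^2$; there are none if
$n\geq5$.

When $P$ has neither, Guillarmou and Hassell \cite{GH1} placed $R(k)$ in a
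calculus of operators whose kernels are polyhomogeneous on a blow-up $\MM$ of
$[0,k_0]\times M\times M$ (see Section~\ref{ss:space}). In \cite{GH2} they
allowed zero modes. The answer then depends on the numbers
\[
m=\sup\{s\geq0:\ \mc N\subset x^{n-2+s}L^\infty\},\qquad m'=\min(m,2).
\]
Throughout this paper we assume, as in Theorems 1.2 and 1.3 of \cite{GH2}, that
\begin{equation}\label{hyp}
\mc N\neq0,\qquad P\text{ has no zero-resonance},\qquad m'>(5-n)/2 .
\end{equation}
Our purpose is to reprove those two theorems. The first is the following.

\begin{theo}\label{th:res}
Assume \eqref{V} and \eqref{hyp}. For small $k_0$ there is an index family
$\mc R$ such that
\[
R(k)\in\Psi_k^{-2;(-2,0,0),\mc R}(M;\Om),\qquad k\leq k_0 .
\]
The leading term has order $-2$ at $\zf$ and at $\bfo$, order $n/2-4+m'$ at
$\lbo$ and at $\rbo$, and order $0$ at $\sca$. The kernel vanishes to infinite
order at $\lb$, $\rb$ and $\bfc$. At $\zf$ the leading term is $k^{-2}\Pi_0$,
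where $\Pi_0$ is the orthogonal projection onto $\mc N$, and all other terms
have order greater than $-1$.
\end{theo}

The leading terms at the other faces are identified in Section~\ref{s:kernel}.

For the second theorem, let $\Pi_>$ be the spectral projection of $P$ onto
$(0,\infty)$ and put $P_>=P\Pi_>$. The Riesz transform is defined on
$C_c^\infty(M^\circ)$ by
\begin{equation}\label{T}
T=dP_>^{-1/2},\qquad P_>^{-1/2}=\frac2\pi\int_0^\infty R(k)\Pi_>\,dk .
\end{equation}
The convergence of the integral is part of what we prove.

\begin{theo}\label{th:riesz}
Assume \eqref{V} and \eqref{hyp}, and let $1\leq p\leq\infty$. Then $T$ is
bounded from $L^p(M)$ to $L^p(M;T^*M)$ if and only if
\[
\frac{n}{n-2+m'}<p<\frac{n}{3-m'} .
\]
\end{theo}

The proofs in \cite{GH2} assume in addition that $h(x)-h(0)=O(x^3)$ and
$V=O(x^5)$. They build a parametrix from several model operators at each of
the faces $\zf$, $\lbo$, $\rbo$, with separate constructions in low dimensions,
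and read off Theorem~\ref{th:riesz} from the resulting expansion. Guillarmou
and Sher \cite{GS} use the same method for the Hodge Laplacian.

We proceed differently. Adding a compactly supported operator of rank
$\dim\mc N$ to $P$ removes the zero modes. If $Q(k)$ is the resolvent of the
new operator and $Z$ is a row of orthonormal zero modes, then
\[
R(k)=Q(k)+k^{-2}Z_k\,(Z^*Z_k)^{-1}Z_k^*,\qquad Z_k=Z-k^2Q(k)Z .
\]
Now $Q(k)$ obeys the same $L^p$--$L^q$ bounds as $(\Delta+k^2)^{-1}$, and these
show that the integral defining $T-d\Delta^{-1/2}$ converges in operator norm.
The two thresholds for $p$ are simply the conditions that the zero modes belong
to the Lebesgue spaces which occur. This proof of Theorem~\ref{th:riesz} uses
neither Theorem~\ref{th:res} nor \cite{GH1}, and it can be read without
Sections~\ref{ss:space} and~\ref{s:kernel}. For Theorem~\ref{th:res} we combine
the same formula with the theorem of \cite{GH1} on operators without zero
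modes. No result of \cite{GH2} is used.

Several of the ingredients come from earlier work. Reduction of a threshold
singularity to a finite matrix is traditional; see Jensen--Kato \cite{JK} and
Wang \cite{Wa}. Vasy \cite{Vas} removes the null space by a compactly supported
perturbation in the present geometry, to obtain weighted $L^2$ estimates.
Devyver \cite{De} and Kr\"oncke--Petersen \cite{KP} prove heat semigroup bounds
in the presence of a kernel by perturbation theory on $L^p$, and
Lemma~\ref{l:pert} is an argument of that kind. Comparing two Riesz transforms
by integrating a difference of resolvents follows Coulhon--Dungey \cite{CD}.
The boundedness of $d\Delta^{-1/2}$ for $1<p<n$ is known \cite{GH1,Ca,He}; we
include a short proof, using interpolation with imaginary powers as in
\cite{AB,CS}. The role of a bounded solution of $Pu=0$ at $p=n$ was recognized
in \cite{CCH,GH1}, and test functions on large annuli are used for $p=2$ in
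\cite[Section 5]{GH2}.

\begin{remark}
Some low dimensional cases in which \eqref{hyp} fails, in particular resonant
ones, are also studied in \cite{GH2}. They lie outside the two theorems above
and we do not treat them.
\end{remark}

\section{The space $\MM$ and preliminary estimates}

\subsection{The space $\MM$ and the calculus}\label{ss:space}
We recall the definitions of \cite[Section 2]{GH1}. Points of
$[0,k_0]\times M\times M$ are written $(k,z,z')$, with $z=(x,y)$ near $\pl M$.
The faces $k=0$, $x=0$, $x'=0$ are called $\zf$, $\lb$, $\rb$. One blows up
$\{k=x=x'=0\}$, creating $\bfo$; then $\{k=x=0\}$, $\{k=x'=0\}$ and
$\{x=x'=0\}$, creating $\lbo$, $\rbo$ and $\bfc$; and last the intersection of
the diagonal with $\bfc$, creating $\sca$. The result is $\MM$. In terms of
boundary defining functions, and up to smooth positive factors,
\begin{equation}\label{bdf}
x+k=\rho_{\lbo}\rho_{\bfo},\qquad \frac{k}{x+k}=\rho_{\zf}\rho_{\rbo},\qquad
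\frac{x}{x+k}=\rho_{\lb}\rho_{\bfc}\rho_{\sca},
\end{equation}
and symmetrically for $x'$.

An element of $\Psi_k^{-2;(-2,0,0),\mc E}(M;\Om)$ is a sum of two kernels. The
first is supported near the lifted diagonal and is conormal to it of order $-2$,
smoothly up to the boundary, with weights $(-2,0,0)$ at $(\bfo,\zf,\sca)$. The
second is polyhomogeneous with index family $\mc E$ and vanishes to infinite
order at $\lb,\rb,\bfc$. By ``order at least $\sigma$'' we always mean
$O(\rho^\sigma)$, so that no logarithm occurs at the exponent $\sigma$.

\begin{theo}[\cite{GH1}, Theorem 1.1 and the index bounds referred to there]
\label{th:GH1}
Let $H=\Delta+V'$, with $V'$ as in \eqref{V}, have no zero mode and no
zero-resonance. Then $(H+k^2)^{-1}\in\Psi_k^{-2;(-2,0,0),\mc G}(M;\Om)$ for
small $k$, with $\mc G_{\zf}\geq0$ and $\mc G_{\lbo},\mc G_{\rbo}\geq n/2-2$.
The leading terms at $\bfo$ and $\sca$ have orders $-2$ and $0$, and are the
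resolvents of the exact cone over $(\pl M,h(0))$ and of $\rr^n$ respectively.
\end{theo}

The orders in Theorems~\ref{th:res} and~\ref{th:GH1} refer to b-half-densities.
In the proofs we regard kernels as functions, integrated against the Riemannian
measure. This multiplies them by $(xx')^{n/2}$, so orders increase by $n/2$ at
$\lbo$ and $\rbo$, increase by $n$ at $\bfo$, and are unchanged at $\zf$.

\subsection{Zero modes}
For $\gamma\geq n-2$ put $E_\gamma=\ker(\Delta_{h(0)}-\gamma(\gamma-n+2))$, so
that $r^{-\gamma}\theta(y)$ is harmonic on the exact cone when
$\theta\in E_\gamma$. We use the following standard facts
\cite[Chapter 5]{Me}. The solutions of $Pu=0$ which tend to zero form a finite
dimensional space of polyhomogeneous functions on $M$. The leading term of such
a solution, if it has one, is $r^{-\gamma}\theta(y)$ with $\gamma\geq n-2$ and
$\theta\in E_\gamma$; it contains no logarithm because the indicial roots are
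simple. Set
\[
\mu=n-2+m',\qquad\text{so that}\qquad (n+1)/2<\mu\leq n
\]
by \eqref{hyp}. In particular $\mu>2$. Each $\psi\in\mc N$ satisfies
\begin{equation}\label{psi}
\psi=r^{-\mu}\theta_\psi(y)+o(r^{-\mu}),\qquad \theta_\psi\in E_\mu,\qquad
|d\psi|=O(r^{-\mu-1}).
\end{equation}
If $\mu<n$, then $\theta_\psi\neq0$ for some $\psi$, by the definition of $m$.

We denote by $e_j$ orthonormal eigenfunctions for the negative eigenvalues
$-k_j^2$ of $P$. They and their derivatives decay exponentially. All functions
are taken to be real. Finally, $\chi_t=\chi(r/t)$ for large $t$, where $\chi$
is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$.

\subsection{Estimates for the Laplacian}
It is convenient to label Lebesgue spaces by rates of decay:
\[
X_a=L^{n/a},\qquad 0\leq a\leq n .
\]
We write $\|\cdot\|_a$ for the norm of $X_a$ and $\|\cdot\|_{a\to b}$ for
operator norms. Thus $r^{-s}\in X_a$ when $a<s$, the space $X_a$ is paired with
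$X_{n-a}$, and $X_a\cdot X_b\subset X_{a+b}$. Constants implied by $\lesssim$
may depend on the indices, but not on $k$. Put $R_0=R_0(k)=(\Delta+k^2)^{-1}$.

\begin{lem}\label{l:free}
\textup{(i)} Let $1<a\leq n$. If $du\in X_a$, and $u\in X_b$ for some
$0<b\leq a$, then $\|u\|_{a-1}\lesssim\|du\|_a$.

\textup{(ii)} The operator $\Delta^{-s/2}:X_a\to X_{a-s}$ is bounded for
$0<s<a<n$, and $d\Delta^{-1/2}$ is bounded on $X_a$ for $1<a<n$.

\textup{(iii)} For $0<b\leq a<n$ and all $k>0$,
\begin{align*}
\|R_0\|_{a\to b}&\lesssim k^{a-b-2}&&\text{if }a-b\leq2,\\
\|dR_0\|_{a\to b}&\lesssim k^{a-b-1}&&\text{if }a-b\leq1\text{ and }b>1.
\end{align*}
\end{lem}

\begin{proof}
Cover the ends by products of overlapping dyadic intervals in $r$ with the
charts of a finite atlas of $\pl M$, and the rest of $M^\circ$ by finitely many
charts. Scale the $i$th chart to have size $r_i$, a value of $r$ on it. In these
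coordinates $g$ is uniformly equivalent to the Euclidean metric, and the $j$th
derivatives of $g$ and of a suitable partition of unity $(\zeta_i)$ are
$O(r_i^{-j})$. Regard $Ju=(\zeta_iu)_i$ as a function on
$\mathbb N\times\rr^n$, and let $\nabla$ and $\Delta_e$ be the Euclidean
gradient and positive Laplacian there. The charts have bounded overlap, so
\begin{equation}\label{J}
\begin{gathered}
\|Ju\|_a\asymp\|u\|_a,\qquad
\|du\|_a\lesssim\|\nabla Ju\|_a\lesssim\|du\|_a+\|r^{-1}u\|_a,\\
\|\Delta_eJu\|_a\lesssim\|\Delta u\|_a+\|r^{-2}u\|_a\qquad(0<a<n).
\end{gathered}
\end{equation}
The last inequality is the rescaled interior $W^{2,p}$ estimate.

Let $u\in C_c^\infty$ and $1<a\leq n$. Hardy's inequality in the variable $r$
on the ends, followed by Poincar\'e's inequality on a compact connected set,
gives $\|r^{-1}u\|_a\lesssim\|du\|_a$. The Euclidean Sobolev inequality for $Ju$
now proves (i) for such $u$, and hence for $u\in W^{1,n/a}$. In general, apply
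this to $(|u|-\delta)_+$ and let $\delta\to0$.

By Varopoulos' theorem \cite{Var}, the case $a=n/2$ of (i) implies the first
assertion of (ii). The heat semigroup is positive and contractive on each
$X_a$. Hence $(\Delta+k^2)^{-s/2}$ is dominated by $\Delta^{-s/2}$, and it has
norm at most $k^{-s}$ on $X_a$. Splitting the power into two factors gives
\begin{equation}\label{frac}
\|(\Delta+k^2)^{-s/2}\|_{a\to b}\lesssim k^{a-b-s},\qquad 0\leq a-b\leq s,
\end{equation}
which contains the first bound of (iii). It remains to prove
\begin{equation}\label{freeriesz}
\|d(\Delta+k^2)^{-1/2}\|_{a\to a}\lesssim1,\qquad 1<a<n.
\end{equation}
Indeed, this gives the rest of (ii) as $k\to0$, and the rest of (iii) when
composed with \eqref{frac} for $s=1$.

Let $2<c<n$. Since $r^{-2}$ is in weak $L^{n/2}$ and $\Delta^{-1}$ maps $X_c$ to
$X_{c-2}$, the operator $r^{-2}\Delta^{-1}$ is of weak type on $X_c$. By
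Marcinkiewicz interpolation it is bounded on each such $X_c$. So \eqref{J} shows
that $(\Delta_e+k^2)JR_0$ is bounded on $X_c$, uniformly in $k$. For
$\delta>0$ consider the operators
\[
e^{-\delta\Delta_e}(\Delta_e+k^2)^{s}J(\Delta+k^2)^{-s},\qquad
0\leq\operatorname{Re}s\leq1,
\]
which form a bounded holomorphic family on $L^2$. If $\Lambda>0$ is self-adjoint
and $e^{-t\Lambda}$ is a contraction on every $L^p$, then
$\|\Lambda^{i\tau}\|_{L^p\to L^p}\leq C_pe^{\pi|\tau|}$ for $1<p<\infty$, with
$C_p$ depending only on $p$ \cite{Co}. The family therefore has norm
$\lesssim e^{2\pi|\operatorname{Im}s|}$ on $X_b$, $0<b<n$, when
$\operatorname{Re}s=0$, and on $X_c$, $2<c<n$, when $\operatorname{Re}s=1$. By
Stein's interpolation theorem its value at $s=1/2$ is bounded on $X_{(b+c)/2}$,
uniformly in $k$ and $\delta$. Every $a\in(1,n)$ has the form $(b+c)/2$. Compose
with the Mikhlin multiplier $\nabla(\Delta_e+k^2)^{-1/2}$, let $\delta\to0$ and
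use \eqref{J} to obtain \eqref{freeriesz}.
\end{proof}

\section{Resolvent: removing the zero modes}

\subsection{Operators without zero modes}
Let $X_*=\bigcap_{0<a<n}X_a$.

\begin{lem}\label{l:pert}
Let $L=P+\sum_jf_j\otimes f_j$, with finitely many $f_j\in X_*$, and let
$I\subset[0,\infty)$ be a closed interval. Suppose that $Q=(L+k^2)^{-1}$ exists
on $L^2$ for $k\in I\setminus\{0\}$. If $0\in I$, suppose also that $Lw=0$ has
no nonzero solution in any $X_b$, $0<b<n$. Then for $k\in I\setminus\{0\}$,
\begin{align}
\|Q\|_{a\to b}&\lesssim k^{a-b-2},&&0<b\leq a<n,\quad a-b\leq2,\label{Q1}\\
\|d(Q-R_0)\|_{a\to a}&\lesssim k^{-1}\min(k,k^{-1})^{\eps},&&1<a<n,\label{Q2}
\end{align}
for all small $\eps>0$, depending on $a$. If $0\in I$, then $L$ has a right
inverse $X_c\to X_{c-2}$ for $2<c<n$.
\end{lem}

\begin{proof}
Write $L=\Delta+U$. All indices below lie in $(0,n)$. By \eqref{V}, $U$ maps
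$X_b$ to $X_c$ whenever $0\leq c-b<3$.

Fix $c\in(2,n)$. For $k>0$ the operator $UR_0$ is compact on $X_c$, because
$R_0$ maps into $W^{1,n/c}$ and $V$ tends to zero. Its norm is $O(k^{-2})$. Its
derivative $-2kUR_0^2$ has norm $O(k^{\eps-1})$, as we see by passing through
$X_{c-2}$ and $X_{c-2-\eps}$. Thus $UR_0$ extends to a norm continuous family of
compact operators for $k\in[0,\infty]$, with values $U\Delta^{-1}$ at $0$ and
$0$ at $\infty$.

We claim that $\Id+UR_0$ is injective for $k\in I$. If $k=0$ and $f$ is in the
kernel, then $w=\Delta^{-1}f\in X_{c-2}$ solves $Lw=0$, so $f=\Delta w=0$. If
$k>0$, then $UR_0$ maps $X_a$ to $X_b$ whenever $|a-b|\leq2$. By iteration, any
$f\in X_c$ with $(\Id+UR_0)f\in X_*$ belongs to $X_*\subset L^2$. On $L^2$ we
have $\Id+UR_0=(L+k^2)R_0$, which is injective. This proves the claim.

By the Fredholm alternative and continuity, $(\Id+UR_0)^{-1}$ is bounded on
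$X_c$ uniformly for $k\in I$. The required right inverse is
$\Delta^{-1}(\Id+U\Delta^{-1})^{-1}$. For $k>0$ we have seen that
$(\Id+UR_0)^{-1}$ preserves $X_*$, and so on $X_*$
\[
Q-R_0=-R_0(\Id+UR_0)^{-1}UR_0 .
\]
We estimate the outer factors by Lemma~\ref{l:free}(iii). For \eqref{Q1}, choose
$c\in[a,b+2]\cap(2,n)$ and follow $X_a\to X_{c-2}\to X_c\to X_b$; the bound is
$k^{a-c}k^{c-b-2}$. For \eqref{Q2}, choose $c\in(a,a+1)\cap(2,n)$ and follow
$X_a\to X_{c-2\mp\eps}\to X_c\to X_a$; the bound is $k^{a-c\pm\eps}k^{c-a-1}$,
with either sign.
\end{proof}

\subsection{The finite rank perturbation}
Let $\psi_1,\dots,\psi_N$ be an orthonormal basis of $\mc N$, and choose
$\phi_i\in C_c^\infty(M^\circ)$ with $\ip{\phi_i}{\psi_j}=\delta_{ij}$. Regard
the rows $Z=(\psi_j)$ and $F=(\phi_j)$ as maps $\rr^N\to L^2$. Then
$Z^*Z=F^*Z=\Id$ and $ZZ^*=\Pi_0$. From now on
\[
L=P+FF^*,\qquad Q=Q(k)=(L+k^2)^{-1}.
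\]
Since $L\geq P$, it too has finitely many negative eigenvalues. Take $k_0$ so
small that neither operator has spectrum in $[-k_0^2,0)$. We shall decrease
$k_0$ when necessary.

\begin{lem}\label{l:L}
\textup{(i)} The estimates \eqref{Q1} and \eqref{Q2} hold for $0<k\leq k_0$.

\textup{(ii)} If $\mu=n$, every locally constant function on $\pl M$ is the
boundary value of a bounded solution of $P\xi=0$ with $|d\xi|=o(r^{-1})$.
\end{lem}

\begin{proof}
Let $w\in X_b$ solve $Lw=0$, where $0\leq b<n$. Then $Pw=-FF^*w$, so for large
$t$, by \eqref{psi} and H\"older's inequality,
\[
-\ip{w}{\phi_j}=\ip{Pw}{\chi_t\psi_j}=\ip{w}{[\Delta,\chi_t]\psi_j}
=O(t^{n-2-\mu-b}).
\]
If $b>0$ or $\mu=n$, it follows that $F^*w=0$ and $Pw=0$.

When $b>0$, interior estimates on unit balls show that $w$ tends to zero. There
is no zero-resonance, so $w\in\mc N$, and $F^*w=0$ gives $w=0$. Thus
Lemma~\ref{l:pert} applies with $I=[0,k_0]$, which proves (i).

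For (ii), extend the boundary value to a smooth function $\xi_0$ which is
locally constant near $\pl M$. Then $L\xi_0=O(r^{-3})$ lies in $X_{5/2}$. The
right inverse gives $\xi\in\xi_0+X_{1/2}$ with $L\xi=0$. Interior estimates on
unit balls show that $\xi-\xi_0$ tends to zero, and then on balls of radius
comparable to $r$ that $r|d\xi|$ does too. The case $b=0$ above gives $P\xi=0$.
\end{proof}

\subsection{The resolvent formula}
Define $Z_k=Q(k)F$ and the $N\times N$ matrix $A=A(k)=Z^*Z_k$.

\begin{prop}\label{p:formula}
For some $\eps>0$ we have
\begin{equation}\label{ZA}
Z_k=Z-k^2QZ,\qquad A=\Id+O(k^{1+\eps}),
\end{equation}
and for small $k>0$,
\begin{equation}\label{formula}
R(k)=Q+k^{-2}Z_kA^{-1}Z_k^* .
\end{equation}
\end{prop}

\begin{proof}
Applying $Q$ to $(L+k^2)Z=F+k^2Z$ gives the first identity. Hence
$A=\Id-k^2Z^*QZ$, which is symmetric. For small $\eps$ we have
$a=(n+1+\eps)/2<\mu$, so $Z\in X_a$, and $\|Q\|_{a\to n-a}\lesssim k^{\eps-1}$
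by \eqref{Q1}. This proves \eqref{ZA}. Next,
\begin{equation}\label{FZ}
\Id-F^*Z_k=k^2F^*QZ=k^2A .
\end{equation}
Since $P=L-FF^*$, we obtain
\begin{equation}\label{PZ}
(P+k^2)Q=\Id-FZ_k^*,\qquad (P+k^2)Z_k=k^2FA .
\end{equation}
So $P+k^2$ applied to the right side of \eqref{formula} is the identity.
\end{proof}

\section{Resolvent kernel}\label{s:kernel}

In this section we prove Theorem~\ref{th:res}.

\subsection{Polyhomogeneity}
Let $Y$ be the blow-up of $[0,k_0]\times M$ at $\{k=x=0\}$. The part of $\MM$
over $z'\in M^\circ$ is $Y\times M^\circ$, and accordingly we call the faces of
$Y$ also $\zf$, $\lbo$ and $\lb$. Let $\mc P^\sigma$ be the space of
polyhomogeneous functions on $Y$ of order at least $0$ at $\zf$ and at least
$\sigma$ at $\lbo$, which vanish to infinite order at $\lb$. Let $\mc K^\sigma$
be the space of polyhomogeneous functions on $\MM$ of orders at least
\[
0\text{ at }\zf,\qquad \sigma\text{ at }\lbo\text{ and }\rbo,\qquad
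2\sigma\text{ at }\bfo,
\]
which vanish to infinite order at the other four faces. By \eqref{bdf}, the two
projections $\MM\to Y$ pull back boundary defining functions to products of
boundary defining functions. Therefore
\begin{equation}\label{tensor}
u,v\in\mc P^\sigma\ \Longrightarrow\ u(k,z)v(k,z')\in\mc K^\sigma .
\end{equation}
This remains true if $u$ and $v$ depend smoothly on a further variable and the
product is integrated in that variable over a compact set.

Let $\mc A$ be the algebra of operator families whose kernels are supported in a
compact subset of $M^\circ\times M^\circ$ independent of $k$, and which are sums
of two terms: a pseudodifferential operator of order $0$ depending smoothly on
$k\in[0,k_0]$, and a smooth kernel which is polyhomogeneous in $k$ of order at
least $0$.

Put $H=\Delta+(1-\chi_t)V$, with $t$ fixed and large. If $Hu=0$ and $u$ tends to
zero, then $u=O(r^{2-n})$ and $|du|=O(r^{1-n})$. We may integrate by parts, and
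the Sobolev inequality gives
$\|du\|_{L^2}^2\leq C\|(1-\chi_t)V\|_{L^{n/2}}\|du\|^2_{L^2}$. For large $t$
this forces $u=0$. Thus Theorem~\ref{th:GH1} applies to $G=(H+k^2)^{-1}$.

\begin{lem}\label{l:Qcalc}
The difference $Q-G$ is the sum of an element of $\mc A$ of pseudodifferential
order $-4$ and a kernel in $\mc K^{n-2}$.
\end{lem}

\begin{proof}
Let $W=L-H=\chi_tV+FF^*$, and choose $\zeta\in C_c^\infty$ with
$W=\zeta W=W\zeta$. Then $E=WG\zeta$ belongs to $\mc A$ and has
pseudodifferential order $-2$. The identities $G-Q=GWQ=QWG$ give, for $k>0$,
\[
B:=(\Id+E)^{-1}=\Id-WQ\zeta,\qquad Q=G-(G\zeta)\,BW\,(G\zeta)^*.
\]

We first show that $B-\Id\in\mc A$. By \eqref{Q1} with $a=n/2+1$ and $b=n/2-1$,
the family $B$ is uniformly bounded on $L^2$. So $\Id+E(0)$ is invertible. The
family $E(k)-E(0)$ is polyhomogeneous of positive order, with values in the
bounded operators on $L^2$. By the Neumann series, $B$ is polyhomogeneous of
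order $0$ in the same sense. The usual symbol calculus gives
$B_0\in\Id+\mc A$ for which $D=\Id-(\Id+E)B_0$ and $D'=\Id-B_0(\Id+E)$ are
smoothing elements of $\mc A$. Then
\[
B=B_0+B_0D+D'BD,
\]
and the last term has a compactly supported smooth kernel, polyhomogeneous in
$k$ of order at least $0$. Hence $B-\Id\in\mc A$, and $BW\in\mc A$.

Now take $\zeta_1\in C_c^\infty$ equal to $1$ near the support of $\zeta$, and
write $G\zeta=G_1+G_2$ with $G_1=\zeta_1G\zeta$. By Theorem~\ref{th:GH1},
$G_1\in\mc A$ has order $-2$, while the kernel of $G_2$ is a function of $(k,z)$
of class $\mc P^{n-2}$ with values in $C_c^\infty$ of the variable $z'$. Such
kernels are preserved by composition on the right with $\mc A$. Thus
$G_1BWG_1^*\in\mc A$ has order $-4$, and the two mixed terms lie in
$\mc K^{n-2}$. So does $G_2BWG_2^*$, by \eqref{tensor}.
\end{proof}

It follows that $Q$ is in the calculus and that $Qf\in\mc P^{n-2}$ for
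$f\in C_c^\infty$. In particular $Z_k\in\mc P^{n-2}$. By \eqref{FZ} the matrix
$A$ is polyhomogeneous in $k$, and by \eqref{ZA} so is $A^{-1}$. Now
\eqref{formula} and \eqref{tensor} show that $R(k)$ belongs to
$\Psi_k^{-2;(-2,0,0),\mc R}(M;\Om)$ for some $\mc R$, with infinite order
vanishing at $\lb,\rb,\bfc$. It remains to find the leading terms.

\subsection{Terms at $\lbo$ and $\rbo$}
With $K_\nu$ the modified Bessel function, put
\[
\Theta_\gamma(\kappa)=\frac{\kappa^\nu K_\nu(\kappa)}{2^{\nu-1}\Gamma(\nu)},
\qquad \nu=\gamma+1-\frac n2,\qquad\text{so that }\Theta_\gamma(0)=1.
\]

\begin{lem}\label{l:lbo}
Let $f\in C_c^\infty(M^\circ)$. Then $u=k^2R(k)f$ belongs to $\mc P^\mu$, and
its term of order $\mu$ at $\lbo$ is
\begin{equation}\label{lead}
r^{-\mu}\Theta_\mu(kr)\,\theta_{\Pi_0f}(y)
+k^2r^{2-n}\Theta_{n-2}(kr)\,\beta_f(y).
\end{equation}
Here $\beta_f=0$ if $\mu<n$. If $\mu=n$, then $\beta_f$ is the locally constant
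function such that
\begin{equation}\label{beta}
(n-2)\int_{\pl M}\beta_f\,\xi=\lim_{t\to\infty}\int_{r<t}(f-\Pi_0f)\,\xi
\end{equation}
for the solutions $\xi$ of Lemma~\ref{l:L}\textup{(ii)}.
\end{lem}

\begin{proof}
By \eqref{formula}, $u\in\mc P^{n-2}$. Since $\mu>2$, \eqref{Q1} shows that $QZ$
and $Qf$ stay bounded in $X_{a-2}$ for $2<a<\mu$. Hence, in $L^1_{\rm loc}$,
\begin{equation}\label{atzf}
u=ZA^{-1}Z^*f+O(k^2).
\end{equation}
Let $\sum k^\alpha(\log k)^\ell u_{\alpha,\ell}(z)$ be the expansion of $u$ at
$\zf$. By \eqref{atzf}, $u_{0,0}=\Pi_0f$, and $u_{\alpha,\ell}\in\mc N$ unless
$k^\alpha(\log k)^\ell=O(k^2)$.

Near the interior of $\lbo$ use the coordinates $k$, $\kappa=kr$ and $y$. In
these, $P+k^2=k^2(\Delta_C+1)+O(k^3)$, where $\Delta_C$ is the Laplacian of
$d\kappa^2+\kappa^2h(0)$. Let $\sigma$ be such that no exponent smaller than
$\sigma$ occurs in the expansion of $u$ at $\lbo$. Since $(P+k^2)u=0$ near this
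face, the coefficient of each $k^\sigma(\log k)^\ell$ is annihilated by
$\Delta_C+1$. It also decays as $\kappa\to\infty$. By separation of variables,
its component in $E_\gamma$ is
$\kappa^{-\gamma}\Theta_\gamma(\kappa)\theta_{\gamma,\ell}(y)$ for some
$\theta_{\gamma,\ell}\in E_\gamma$.

The two expansions are compatible at the corner $\zf\cap\lbo$, and
$k^\sigma\kappa^{-\gamma}=k^{\sigma-\gamma}r^{-\gamma}$. So
$\theta_{\gamma,\ell}$ is the $E_\gamma$ component of the coefficient of
$r^{-\gamma}$ in $u_{\sigma-\gamma,\ell}$. If it is nonzero, one of the
following holds:
\begin{itemize}
\item $k^{\sigma-\gamma}(\log k)^\ell=O(1)$ and
$u_{\sigma-\gamma,\ell}\in\mc N$, in which case $\gamma\geq\mu$ by \eqref{psi};
\item $k^{\sigma-\gamma}(\log k)^\ell=O(k^2)$, in which case we use
$\gamma\geq n-2\geq\mu-2$.
\end{itemize}
In both cases $k^\sigma(\log k)^\ell=O(k^\mu)$. Therefore $u\in\mc P^\mu$, and
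we may take $\sigma=\mu$. The first case then requires $\gamma=\mu$, and the
second requires $\gamma=n-2$ and $\mu=n$. This proves \eqref{lead}, with
$\beta_f\in E_{n-2}$, the space of locally constant functions.

Suppose $\mu=n$. The equation $(P+k^2)u=k^2f$ gives $Pu_{2,0}=f-\Pi_0f$. As
$\Theta_n(\kappa)=1+c\kappa^2+o(\kappa^2)$ for some constant $c$, \eqref{lead}
shows that the polyhomogeneous function $u_{2,0}$ equals
$r^{2-n}(\beta_f+c\,\theta_{\Pi_0f})+o(r^{2-n})$. Green's formula for $u_{2,0}$
and $\xi$ on $\{r<t\}$ now gives \eqref{beta}, because $E_n\perp E_{n-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:res}}
By \eqref{PZ} we have $Z_k=k^2R(k)FA$, so $Z_k\in\mc P^\mu$ by
Lemma~\ref{l:lbo}. Thus, apart from a compactly supported term in $\mc A$,
\[
R(k)-G\in\mc K^{n-2}+k^{-2}\mc K^{\mu}.
\]
This difference vanishes to infinite order at $\sca$. At $\bfo$ its order is at
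least $\min(2n-4,2\mu-2)\geq n-1$, while $G$ has order $n-2$. So at these two
faces $R(k)$ has the leading terms described in Theorem~\ref{th:GH1}. At $\zf$,
\eqref{atzf} and \eqref{ZA} give $R(k)=k^{-2}\Pi_0+O(k^{\eps-1})$.

At $\lbo$ the order is at least $\mu-2$, and \eqref{lead} gives the term of this
order. It is nonzero for some $f$. If $\mu<n$, choose $f$ with
$\theta_{\Pi_0f}\neq0$. If $\mu=n$, let $\xi$ have boundary value $1$. Since
$\xi\notin\mc N$, there is $f\in C_c^\infty$ with $\Pi_0f=0$ and
$\ip f\xi\neq0$, and then $\beta_f\neq0$ by \eqref{beta}. In terms of
half-densities the order is therefore exactly $\mu-2-n/2=n/2-4+m'$. The same
holds at $\rbo$, as the kernel is symmetric.\qed

\section{Riesz transform}

We now prove Theorem~\ref{th:riesz}. With $a=n/p$, it asserts that $T$ is bounded
on $X_a$ exactly when
\begin{equation}\label{range}
n+1-\mu<a<\mu .
\end{equation}
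This interval lies in $(1,n)$ and contains $a_0=(n+1)/2$.

\subsection{Boundedness}
Put $S(k)=R(k)\Pi_>$, which is defined for all $k>0$. For $k\leq k_0$,
subtracting $k^{-2}ZZ^*$ from \eqref{formula} and using \eqref{ZA} gives
\begin{equation}\label{low}
S(k)=Q+k^{-2}Z_k(A^{-1}-\Id)Z_k^*-(QZ)Z_k^*-Z(QZ)^*
-\sum_j\frac{e_j\otimes e_j}{k^2-k_j^2}.
\end{equation}
For $k\geq k_0$ we write
\begin{equation}\label{high}
S(k)=(P_>+k^2)^{-1}-k^{-2}\Big(ZZ^*+\sum_je_j\otimes e_j\Big),
\end{equation}
and note that Lemma~\ref{l:pert} applies on $[k_0,\infty)$ to the nonnegative
operator $P_>=P+\sum_jk_j^2e_j\otimes e_j$.

For $0<b<\mu$ we have $Z,dZ\in X_b$, and $\|QZ\|_b\lesssim k^{-2}$ by
\eqref{Q1}. So \eqref{low} and \eqref{high} give
\begin{equation}\label{sect}
\|S(k)\|_{b\to b}\lesssim k^{-2},\qquad n-\mu<b<\mu,\quad k>0 .
\end{equation}

Now let $a$ satisfy \eqref{range}. Choose $\eps>0$ small, with $a+\eps<\mu$ and
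$n+1-a+\eps<\mu$. For $k\leq k_0$, Lemma~\ref{l:free}, \eqref{Q1} and \eqref{Q2}
give
\begin{align*}
\|dQZ\|_a&\leq\|dR_0\|_{a+\eps\to a}\|Z\|_{a+\eps}
+\|d(Q-R_0)\|_{a\to a}\|Z\|_a\lesssim k^{\eps-1},\\
\|QZ\|_{n-a}&\lesssim k^{\eps-1}\|Z\|_{n+1-a+\eps}\lesssim k^{\eps-1}.
\end{align*}
In particular $\|dZ_k\|_a$ and $\|Z_k\|_{n-a}$ are bounded. Also
$k^{-2}(A^{-1}-\Id)=O(k^{\eps-1})$. Hence $d$ applied to each finite rank term
in \eqref{low} has norm $O(k^{\eps-1})$ on $X_a$. In \eqref{high} the
corresponding norm is $O(k^{-2})$. Together with \eqref{Q2}, for $L$ and for
$P_>$, this proves
\[
\int_0^\infty\|d(S(k)-R_0(k))\|_{a\to a}\,dk<\infty .
\]
By \eqref{sect} and Lemma~\ref{l:free}(i), the integral of $S(k)-R_0(k)$
converges in norm from $X_a$ to $X_{a-1}$. The integral
$\frac2\pi\int_0^\infty R_0(k)\,dk=\Delta^{-1/2}$ converges strongly between
these spaces, by positivity and dominated convergence. So the integral in
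\eqref{T} converges strongly to a bounded operator
\begin{equation}\label{Phalf}
P_>^{-1/2}:X_a\to X_{a-1},
\end{equation}
and $T-d\Delta^{-1/2}$ is bounded on $X_a$. By Lemma~\ref{l:free}(ii), so is
$T$.

\subsection{A consequence of boundedness outside the range}

\begin{lem}\label{l:test}
Suppose that $\|Tf\|_a\lesssim\|f\|_a$ for $f\in C_c^\infty$, for some
$a\in[0,n]$ outside \eqref{range}. For large $t$, let $\eta_t\in C_c^\infty$ be
supported in $\{r\leq4t\}$, with $|\eta_t|+t^2|P\eta_t|\leq C$. Then
\[
t^{\mu-n}\,d(\eta_t-\Pi_0\eta_t)\to0\quad\text{in the sense of distributions,
as }t\to\infty.
\]
\end{lem}

\begin{proof}
Let $\omega$ be a smooth compactly supported one-form and put
$v=P_>^{-1/2}d^*\omega$. We know that $v\in X_{a_0-1}$ and $dv\in X_{a_0}$. We
claim that $v\in X_{\mu-1}$. If $a\geq\mu$, then
$dv=Td^*\omega\in X_{a_0}\cap X_a\subset X_\mu$, and Lemma~\ref{l:free}(i)
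applies. If $a\leq n+1-\mu$, then
$|\ip vf|=|\ip{\omega}{Tf}|\lesssim\|f\|_a$ for $f\in C_c^\infty$, so
$v\in X_{a_0-1}\cap X_{n-a}\subset X_{\mu-1}$.

By the spectral theorem,
\[
P_>^{1/2}\eta_t=\frac2\pi\int_0^\infty S(k)P\eta_t\,dk,\qquad
S(k)P\eta_t=\Pi_>\eta_t-k^2S(k)\eta_t .
\]
For $n-\mu<b<\mu$, the projection $\Pi_>$ is bounded on $X_b$, and \eqref{sect}
shows that the integrand has norm $\lesssim t^b\min(1,(kt)^{-2})$ in $X_b$.
Hence $\|P_>^{1/2}\eta_t\|_b\lesssim t^{b-1}$. The family
$t^{\mu-n}P_>^{1/2}\eta_t$ is therefore bounded in $X_{n+1-\mu}$, and it tends
to zero in $X_b$ for slightly smaller $b$. So it tends weakly to zero in
$X_{n+1-\mu}$, which is the dual of $X_{\mu-1}$. Consequently
\[
t^{\mu-n}\ip{\omega}{d\Pi_>\eta_t}=t^{\mu-n}\ip{v}{P_>^{1/2}\eta_t}\to0 .
\]
The equality follows from the spectral theorem on truncating the integral in
\eqref{T}: the truncations converge to $v$ in $X_{a_0-1}$ by \eqref{Phalf}, and
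$P_>^{1/2}\eta_t$ lies in the dual space $X_{a_0}$. Finally,
$\ip{\eta_t}{e_j}=-k_j^{-2}\ip{P\eta_t}{e_j}=O(t^{-2})$, so $\Pi_>$ may be
replaced by $\Id-\Pi_0$.
\end{proof}

\subsection{Sharpness}
Suppose that $T$ is bounded on $X_a$ for some $a\in[0,n]$ outside
\eqref{range}.

If $\mu<n$, choose $\psi\in\mc N$ with $\theta_\psi\neq0$, and take
$\eta_t=t^\mu(\chi_{2t}-\chi_t)\psi$. By \eqref{psi} this satisfies the
hypotheses of Lemma~\ref{l:test}. The support of $\eta_t$ leaves every compact
set, so $t^{\mu-n}d\Pi_0\eta_t\to0$. Since $d$ is injective on the finite
dimensional space $\mc N$, it follows that
\[
t^{\mu-n}\ip{\eta_t}{\psi}=t^{2\mu-n}\int(\chi_{2t}-\chi_t)\psi^2\to0 .
\]
But by \eqref{psi} this expression has a positive limit, a contradiction.

If $\mu=n$, let $\xi$ be the solution in Lemma~\ref{l:L}(ii) with boundary value
$1$, and take $\eta_t=\chi_t\xi$. Lemma~\ref{l:test} gives
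$d\Pi_0\eta_t\to d\xi$. The space $d\mc N$ is finite dimensional, so
$d\xi=d\psi$ for some $\psi\in\mc N$. Comparing limits at infinity, we find
$\xi=1+\psi$. Then $V=P1=0$. This contradicts $\mc N\neq0$, because $\Delta$
has no $L^2$ kernel. Theorem~\ref{th:riesz} is proved.\qed

\begin{thebibliography}{GH2}

\bibitem[AB]{AB} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz
transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative
potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem[Ca]{Ca} G. Carron, \emph{Riesz transform on manifolds with quadratic
curvature decay}, Rev. Mat. Iberoam. \textbf{33} (2017), 749--788.

\bibitem[CCH]{CCH} G. Carron, T. Coulhon and A. Hassell, \emph{Riesz transform
and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J.
\textbf{133} (2006), 59--93.

\bibitem[CD]{CD} T. Coulhon and N. Dungey, \emph{Riesz transform and
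perturbation}, J. Geom. Anal. \textbf{17} (2007), 213--226.

\bibitem[CS]{CS} T. Coulhon and A. Sikora, \emph{Riesz meets Sobolev},
arXiv:0911.2313.

\bibitem[Co]{Co} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of
Math. \textbf{117} (1983), 267--283.

\bibitem[De]{De} B. Devyver, \emph{On gradient estimates for the heat kernel},
arXiv:1803.10015.

\bibitem[GH1]{GH1} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy
and Riesz transform for Schr\"odinger operators on asymptotically conic
manifolds. I}, Math. Ann. \textbf{341} (2008), 859--896. Numbering as in
arXiv:math/0701515.

\bibitem[GH2]{GH2} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy
and Riesz transform for Schr\"odinger operators on asymptotically conic
manifolds. II}, Ann. Inst. Fourier \textbf{59} (2009), 1553--1610. Numbering as
in arXiv:math/0703316.

\bibitem[GS]{GS} C. Guillarmou and D. A. Sher, \emph{Low energy resolvent for
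the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and
analytic torsion}, arXiv:1310.4694.

\bibitem[He]{He} D. He, \emph{Riesz transform on complete Riemannian manifolds
via harmonic annihilation}, arXiv:2612.03371.

\bibitem[JK]{JK} A. Jensen and T. Kato, \emph{Spectral properties of
Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J.
\textbf{46} (1979), 583--611.

\bibitem[KP]{KP} K. Kr\"oncke and O. L. Petersen, \emph{Long-time estimates for
heat flows on ALE manifolds}, arXiv:2006.06662.

\bibitem[Me]{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem},
A K Peters, Wellesley, 1993.

\bibitem[Var]{Var} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for
semigroups}, J. Funct. Anal. \textbf{63} (1985), 240--260.

\bibitem[Vas]{Vas} A. Vasy, \emph{Resolvent near zero energy on Riemannian
scattering (asymptotically conic) spaces}, arXiv:1808.06123.

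\bibitem[Wa]{Wa} X. P. Wang, \emph{Asymptotic expansion in time of the
Schr\"odinger group on conical manifolds}, Ann. Inst. Fourier \textbf{56}
(2006), 1903--1945.

\end{thebibliography}
\end{document}
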